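\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Subcubic Bounds for Invariant Functions Separating Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a linear algebraic group $G$, and let it act on $k^n$ by a representation of degree $N$. Kadish separated the orbits with straight line programs that use a quasi-inverse. His bound on their length is $n^3$ times a power of $N$ that grows with $G$. In characteristic zero we obtain length $O(n^{\omega+\epsilon}+n(\log N)^{1+\epsilon})$ for every $G$, where $\omega$ is the exponent of matrix multiplication, and we use at most $2n+1$ functions. If a set of any fixed codimension is excluded, then $n^{\omega+\epsilon}$ can be replaced by $n^2\log n$, which is optimal up to the logarithm. These lengths are impossible in positive characteristic, where we give a smaller improvement.
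\end{abstract}

\tableofcontents

%------------------------------------------------------------

\section{Introduction}

\subsection{Background}

Let a linear algebraic group $G$ act linearly on $V=k^n$, with $k$ algebraically closed. Polynomial invariants are constant on orbit closures, so they cannot distinguish orbits whose closures meet. Rational invariants distinguish orbits in general position \citep{Ros}. To reach all orbits, \citet{Kadish} adjoined the \emph{quasi-inverse} to the ring operations: $\{f\}$ equals $1/f$ where $f\ne0$, and $0$ elsewhere. The functions so obtained are called \emph{constructible}.

Fix an embedding $G\subseteq\mathbb A^\ell$ and put $m=\dim G$. Let $N$ bound the degrees of the entries of the representation $\rho\colon G\to GL_n$, and let $r$ be the largest dimension of an orbit. Kadish separated the orbits by
\[
O\big(n^2N^{(\ell+m+1)(r+1)}\big)\ \text{ invariant functions, computed in length }\ O\big(n^3N^{3\ell(r+1)+r}\big).
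\]
We know of no better bound for general $G$. For tori, \citet{BDMWW} decide orbit equality and compute separating Laurent monomials in time polynomial in $n$, $m$ and $\log N$. Efficient invariants are known for some other reductive actions, such as those of a fixed special linear group \citep{Mul}, but these are polynomials and separate only closed orbits.

\subsection{Separating Orbits with Short Programs}

We make both exponents independent of the group and replace $N$ by $\log N$. As in Kadish's estimates, the group is fixed, programs may use constants from $k$, and the outputs share intermediate results. Implied constants depend only on the embedded group and on a number $\epsilon>0$. We assume $n,N\ge2$.

Let $V_{(i)}$ be the union of the orbits of dimension $i$, and let
\[ d=\max_i\,(\dim V_{(i)}-i)\le n\]
be the dimension of the orbit space. The image of an invariant constructible map has dimension at most $d$, with equality if the map separates orbits. Thus at least $d$ functions are needed.

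\begin{thm}\label{main}
Let $\operatorname{char}k=0$. There is a set $\mathcal C$ of invariant constructible functions on $V$ such that:
\begin{enumerate}
\item $\mathcal C$ separates all orbits;
\item $\mathcal C$ has at most $2d+1$ elements;
\item $\mathcal C$ is computed by a straight line program of length $O\big(n^{\omega+\epsilon}+n(\log N)^{1+\epsilon}\big)$.
\end{enumerate}
\end{thm}

Here $\omega$ is the exponent of matrix multiplication. By recent work $\omega\le 9/4$ \citep{OAI,ABZ}, although our proof uses no particular bound.

Say that a map $F$ \emph{identifies} $v$ if $F^{-1}(F(v))=Gv$.

\begin{thm}\label{codim}
Let $\operatorname{char}k=0$ and $t\ge1$. Some program of length
\[O\big(t\,n^2\log n+n(\log N)^{1+\epsilon}\big)\]
computes at most $d+t$ invariant functions that identify every point outside a closed set of codimension at least $t$.
\end{thm}

Even for $t=1$, the worst case requires length $\Omega(n^2)$ for every $G\neq1$, and $\Omega(\log N)$ if $G$ has a character of infinite order (Proposition~\ref{lower}). For fixed $t$, Theorem~\ref{codim} therefore has the right exponent in $n$, and in $\log N$ up to $\epsilon$. The same proposition shows that both theorems fail in positive characteristic. There we still improve Kadish's two bounds.

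\begin{thm}\label{anychar}
In any characteristic, the orbits are separated by at most $2d+1$ invariant constructible functions, computed in length $O\big(n^2N^{(m+2r)(r+1)}\big)$.
\end{thm}

The idea in characteristic zero is to avoid the equations of the orbit, whose degree can be a high power of $n$. If a semisimple group acts irreducibly, we cut the orbit by linear forms that lie a bounded number of steps below a highest weight vector. By Weyl's dimension formula, such a cut has only $O(n)$ simple points. A weighted sum over these points gives a covariant with values in a \emph{fixed} representation. Normalizing the covariant replaces $G$ by a smaller group, and we repeat until the group is solvable.

That derivatives of bounded order suffice is Cartan's principle, which underlies differential signatures \citep{Olver,KRV}. Cutting orbits by a cross-section to obtain invariants appears in \citet{HK}. The count $2d+1$ comes from the generic projection argument known for separating polynomials \citep{Duf}. Other borrowed tools are credited where they are used.

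Section~2 sets up linear algebra with the quasi-inverse. Section~3 treats polynomial systems in a bounded number of variables and bounds the degrees of our cuts. Section~4 constructs the covariant. Section~5 proves the three theorems and the lower bounds. Until Section~5.4, the characteristic is zero.

%------------------------------------------------------------

\section{Formulas for Linear Algebra}

\subsection{Straight Line Programs}

A \emph{program} is a list of instructions, each of which introduces a constant or applies $+$, $-$, $\times$ or $\{\cdot\}$ to inputs or earlier results. The function $f\{f\}$ tests whether $f\ne0$. So a program can simulate a Boolean circuit and select the first nonzero entry of a list. It can also branch, by running every case and selecting the relevant output. For fast polynomial and matrix arithmetic we refer to \citet{BCS}.

An object is \emph{fixed} if it belongs to a finite list depending only on $G$. A map is \emph{constructible} if its graph is. In characteristic zero such a map is piecewise rational, so \emph{a fixed constructible map has a program of length $O(1)$}. Points of projective space are stored with first nonzero coordinate $1$.

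We use two standard consequences of Noetherian induction. The orbits of an algebraic group on a variety are the fibers of a constructible map, by Rosenlicht's theorem. Also, every constructible map has a restriction to a constructible subset with the same image and with finite fibers.

The next lemma is the dimension count behind the test sequences of \citet{HS}. It holds in every characteristic.

\begin{lem}\label{generic}
Let $A$ be a constructible set and $\Theta$ an affine space. Let $B\subseteq A\times\Theta$ be constructible, with no fiber $B_a$ dense in $\Theta$. For generic $\theta_1,\dots,\theta_q$, the set $\{a:\theta_1,\dots,\theta_q\in B_a\}$ has dimension at most $\dim A-q$. It is empty if $q>\dim A$.
\end{lem}

\begin{proof}
The tuples $(a,\theta_1,\dots,\theta_q)$ with all $\theta_i\in B_a$ form a set of dimension at most $\dim A+q(\dim\Theta-1)$. Project this set to $\Theta^q$.
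\end{proof}

A program cannot extract roots, but it can sum over them.

\begin{lem}\label{sums}
Let $(\Omega_y)_{y\in Y}$ be a fixed constructible family of finite sets. If a vector-valued function $f(v,y,z)$ has a program of length $L$, then $\sum_{z\in\Omega_y}f(v,y,z)$ has one of length $O(L)$.
\end{lem}

\begin{proof}
The sets $\Omega_y$ have bounded size. Represent functions on $\Omega_y$ in the first basis of monomials, with respect to a degree ordering. The constant function, the coordinates of $z$, the pointwise operations (including the quasi-inverse) and summation are then fixed constructible maps of $y$ and the coefficients. Run the program in this algebra.
\end{proof}

\begin{lem}\label{action}
The map $(g,v)\mapsto gv$ has a program of length $O(n^2+n\log N)$.
\end{lem}

\begin{proof}
By the Levi and Bruhat decompositions, $g$ is a bounded product of fixed elements and of elements of fixed subgroups $\mathbb G_a$ or $\mathbb G_m$. The parameters are constructible functions of $g$. A constant matrix is applied in length $O(n^2)$, so we may change basis for each factor. In a Jordan basis, the nonzero entries of $\tau\in\mathbb G_a$ are $\tau^i/i!$ with $i<n$. In a weight basis, $\tau\in\mathbb G_m$ is diagonal with entries $\tau^a$, where $|a|=O(N)$. These are computed by repeated squaring.
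\end{proof}

\subsection{Quasi-Inverses of Matrices}

Choose $\beta$ with $\omega<\beta<\omega+\epsilon$. The following recursion is the proof by \citet{BM} that matrix rings over regular rings are regular.

\begin{lem}\label{ginv}
Given an $n\times n$ matrix $X$, a program of length $O(n^\beta)$ computes a matrix $X^-$ with $XX^-X=X$.
\end{lem}

\begin{proof}
For $n=1$ take $\{X\}$. In general, if $X'=X-XYX$ and $(X')^-$ is known, we may take
\[X^-=Y+(1-YX)(X')^-(1-XY).\]
Pad $n$ to a power of $2$, and at each stage write the current matrix in blocks as $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. The choice $Y=\left(\begin{smallmatrix}0&0\\b^-&0\end{smallmatrix}\right)$ reduces to the case $b=0$. Then $Y=\diag(a^-,e^-)$ reduces to $a=b=e=0$, where $\left(\begin{smallmatrix}0&c^-\\0&0\end{smallmatrix}\right)$ is a solution. The length satisfies $L(2n)\le4L(n)+O(n^\beta)$, and $\beta>2$.
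\end{proof}

The matrices $XX^-$ and $1-X^-X$ project onto the image and the kernel of $X$, and the trace of $XX^-$ is the rank. Hence length $O(n^\beta)$ suffices to solve linear systems and to compute sums, intersections, images and dimensions of subspaces.

\subsection{Searching a Pencil}

\begin{lem}\label{pencil}
Let $A_0,A_1$ be matrices with $O(n)$ rows and columns, let $b$ be a vector, and let $M\ge2$ be a power of $2$. Suppose that
\[C=\{c\in k: b\in\operatorname{im}(A_0-cA_1)\}\]
has fewer than $M$ elements. A program of length $O(n^\beta\log M)$ finds an element of $k\setminus C$ that depends only on the set $C$.
\end{lem}

\begin{proof}
Consider the chains $(u_0,\dots,u_L)$ with $A_0u_i=A_1u_{i+1}$ for $i<L$. Let $R_L$ be the space of their endpoints $(u_0,u_L)$, and let $\nu_L$ be the dimension of the space of chains with both endpoints zero. Then $R_{2L}$ is the composite of the relation $R_L$ with itself, and
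\[\nu_{2L}=2\nu_L+\dim\{u:(0,u),(u,0)\in R_L\}.\]
Compute these for $L=1,2,4,\dots,M$.

For $z\ne0$, the chains with $u_L=zu_0$ extend to sequences with $u_{i+L}=zu_i$. The shift operator on these sequences is diagonalizable, and so
\[\sum_{c^L=z}\dim\ker(A_0-cA_1)=\nu_L+\dim\{u:(u,zu)\in R_L\}.\]
Appending the column $b$ to $A_0$ and a zero column to $A_1$ raises the nullity by one exactly when $c\in C$. We can therefore count the elements of $C$ in any coset of the $L$th roots of unity.

Start with the $M$th roots of unity. Split the current coset into two, keep the first half unless it lies in $C$, and otherwise keep the second. After $\log_2M$ steps one element remains, and it is not in $C$.
\end{proof}

%------------------------------------------------------------

\section{Degree Bounds for Polynomial Systems}

Let the number $D$ of variables be fixed, let $\delta_1,\dots,\delta_D$ be positive integers, and put $\Delta=\prod_j(\delta_j+1)$. A \emph{box polynomial} has degree at most $\delta_j$ in $x_j$ for each $j$. It is given to a program by its $\Delta$ coefficients. Multiplying all $\delta_j$ by a constant changes $\Delta$ by a bounded factor.

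\subsection{Summing over Simple Zeros}

We deform the system so that its leading terms are pure powers, as in \citet{Canny}. The system may have multiple or nonisolated zeros, and we remove their contribution by differentiating along the deformation.

\begin{prop}\label{moments}
Let $F_1,\dots,F_D,Q$ be box polynomials and $J=\det(\partial F_i/\partial x_j)$. Let $Z$ be the set of common zeros of the $F_i$ at which $QJ\ne0$. A program of length $O(\Delta^2\log\Delta)$ computes
\[\sum_{x\in Z}x^a\quad\text{and}\quad\sum_{x\in Z}x^a/Q(x)\]
for all box monomials $x^a$. Moreover, the monomials with $a_j\le D\delta_j$ for all $j$ span the functions on $Z$.
\end{prop}

\begin{proof}
For $p\in Z$, write $F_i=\sum_j b_{ij}(x)(x_j-p_j)$ with box polynomials $b_{ij}$. Then $\det(b_{ij})$ equals $J(p)$ at $p$ and vanishes at all other zeros. This proves the last claim.

Adjoin two variables and the equations $y_1Q=1$ and $y_2J=1$, and enlarge the box. After renaming, we may assume that all zeros of $F$ are simple, and we need only the sums of the $x^a$.

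\emph{The deformation.} Put $e_j=(D+1)\delta_j$ and
\[f_j=x_j^{e_j}-1-sF_j,\qquad A=k[s,x]/(f_1,\dots,f_D),\qquad J_f=\det(\partial f_i/\partial x_j).\]
Give $x_j$ weight $1/\delta_j$ and $s$ weight $0$. The leading monomials $x_j^{e_j}$ are pairwise coprime, so $A$ is free over $k[s]$ on the $O(\Delta)$ monomials with all $a_j<e_j$. Replacing $x_j^{e_j}$ by $1+sF_j$ lowers the weight by at least $1$. A polynomial of bounded weight therefore reaches its normal form after $O(1)$ polynomial multiplications, and its degree in $s$ grows by $O(1)$. In particular, a product in $A/(s^M)$ costs $O(\Delta M\log(\Delta M))$.

Modulo $s$, the Jacobian $J_f$ is a unit that does not depend on the input. So the zeros $x(s)$ of $f$ in the field of Puiseux series in $1/s$ are simple. They satisfy $dx_j/ds=u_j/J_f$, where $u=\operatorname{adj}(\partial f/\partial x)F$. A zero that is bounded as $s\to\infty$ tends to a zero of $F$. By Hensel's lemma, each zero of $F$ is the limit of exactly one zero of $f$.

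\emph{Removing the unbounded zeros.} On each zero, consider
\[\chi_j=1+s\frac{d}{ds}\big(x_j^{\delta_j}\big).\]
The operator $s\,d/ds$ multiplies $s^\gamma$ by $\gamma$. Hence $\chi_j\to1$ if $x_j$ is bounded, and otherwise $\chi_j$ has the same order of growth as $x_j^{\delta_j}$. For a box monomial $x^a$, it follows that
\[r_a(s)=\sum_{f(x)=0}\frac{x^a}{\chi_1^2\cdots\chi_D^2}\ \longrightarrow\ \sum_{F(x)=0}x^a\qquad(s\to\infty).\]
In terms of the trace of $A$ over $k[s]$,
\[r_a=\Tr\big(x^aJ_f^{2D}/P\big),\qquad P=\prod_j\big(J_f+s\,\delta_jx_j^{\delta_j-1}u_j\big)^2.\]
Let $q(s)$ be the norm of $P$, scaled so that $q(0)=1$. The multiplication matrices of $P$ and $x^aJ_f^{2D}$ have entries of bounded degree. So $q$ and all $qr_a$ are polynomials of degree less than some $M=O(\Delta)$. The desired limit is the coefficient of $s^{\deg q}$ in $qr_a$, divided by the leading coefficient of $q$.

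\emph{The computation.} Work modulo $s^M$, and invert $P$ and $J_f$ by Newton iteration. Let $\operatorname{top}(H)$ be the coefficient of $\prod x_j^{e_j-1}$ in the normal form of $H$. For a system whose leading terms are pure powers, $\Tr H=\operatorname{top}(HJ_f)$ \citep[Section~4]{CDS}.

Write $\sum_b H_bx^b$ for the normal form of $J_f^{2D+1}/P$. Then
\[r_a=\sum_bH_b\operatorname{top}(x^{a+b}).\]
The $O(\Delta)$ values $\operatorname{top}(x^{a+b})$ cost $O(\Delta\log\Delta)$ each, and one further polynomial multiplication gives all $r_a$. Finally,
\[q'/q=\Tr\Big(\big(\partial_sP+\textstyle\sum_ju_j\,\partial_{x_j}P/J_f\big)/P\Big),\]
and this determines the coefficients of $q$ recursively in length $O(M^2)$. Forming the products $qr_a$ and selecting their coefficients also stays within $O(\Delta^2\log\Delta)$.
\end{proof}

\subsection{Recognizing Empty Fibers}

Let $F_0,\dots,F_D,Q$ be box polynomials with $F_0\ne0$. Put $\varphi_i=F_i/F_0$ and
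\[J=F_0^{D+1}\det(\partial\varphi_i/\partial x_j),\qquad X=\{x:QF_0J\ne0\}.\]
Then $J$ is a polynomial, and $\varphi\colon X\to\mathbb A^D$ is \'etale. The following Nullstellensatz has linear degree bounds. Its proof is the algebraic form of Skoda's division theorem given by \citet{EL}, applied to the Jacobian.

\begin{prop}\label{empty}
Let $1\le j\le D$ and $c_1,\dots,c_j\in k$. The set $X_j=\{x\in X:\varphi_i(x)=c_i\text{ for }i\le j\}$ is empty if and only if
\begin{equation}\label{cert}
(QF_0J)^2=\sum_{i=1}^jH_i\,(F_i-c_iF_0)
\end{equation}
for some $H_i$ of degree at most $(2D+7)\delta_l$ in each $x_l$. If $X_{j-1}\neq\emptyset$, where $X_0=X$, then this happens for only $O(\Delta)$ values of $c_j$.
\end{prop}

\begin{proof}
Clearly \eqref{cert} implies that $X_j$ is empty. For the converse we may assume $J\ne0$. We may also assume that all $c_i=0$, since subtracting $c_iF_0$ from $F_i$ does not change $J$.

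Let $Y=(\PP^1)^D$ and $L=\mathcal O(\delta_1,\dots,\delta_D)$. The form
\[J\,dx=\sum_{i=0}^D(-1)^iF_i\,dF_0\wedge\dots\wedge\widehat{dF_i}\wedge\dots\wedge dF_D\]
is a section of $K_Y+(D+1)L$. Multiply it by $QF_0$ and by the section of $L-K_Y$ that equals $1/dx$ on $\mathbb A^D$. The product is a section $h$ of $(D+4)L$ that extends $QF_0J$ and vanishes outside $\mathbb A^D$. As $X_j$ is empty, $h$ vanishes at all common zeros of $F_1,\dots,F_j$ in $Y$.

Choose a resolution $\pi\colon Y'\to Y$ on which these $j$ sections generate the ideal of a divisor $B$. They then generate the line bundle $M=\pi^*L-B$. Consider a component of $B$ with multiplicity $\nu$ and local equation $z$. For $1\le i\le j$ we have
\[F_i=z^\nu u_i,\qquad dF_i=z^\nu(du_i+\nu u_i\,dz/z).\]
A wedge product contains $dz/z$ at most once, so the pulled-back form $J\,dx$ vanishes to order at least $j\nu-1$ along the component. The second factor $h$ in $h^2$ vanishes there too. Hence $h^2$ defines a section of
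\[K_{Y'}+\pi^*A+jM,\qquad\text{where } A=(2D+8-j)L-K_Y\text{ is ample.}\]

The Koszul complex of $F_1,\dots,F_j$ resolves this bundle by sums of the bundles $K_{Y'}+\pi^*A+iM$ with $0\le i<j$. These have no higher cohomology by Kawamata--Viehweg vanishing, since $\pi^*A+iM$ is big and nef. Thus $h^2=\sum H_iF_i$ for sections $H_i$ of $K_{Y'}+\pi^*A+(j-1)M$. The $H_i$ descend to sections of $(2D+7)L$, which gives \eqref{cert}.

For the last claim, note that $\varphi_j$ is nonconstant on each component of $X_{j-1}$. There \eqref{cert} reads $H_j=(QF_0J)^2/(F_0(\varphi_j-c_j))$. These functions are linearly independent for distinct $c_j$, and they lie in a space of dimension $O(\Delta)$.
\end{proof}

\subsection{Degrees of Matrix Coefficients}

Let $S$ be a fixed adjoint semisimple group of dimension $D$, with Lie algebra $\fs$. Let $W$ be an irreducible $\fs$-module of dimension $n$, so that $S$ acts on $\PP(W)$. Choose a highest weight vector $\xi\in W^*$, of weight $\lambda$. Using the standard filtration of the enveloping algebra, put
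\[\mathcal J_i=U_{\le i}(\fs)\,\xi,\qquad\mathcal J=\mathcal J_{D+1}.\]
The dimension of $\mathcal J$ is bounded independently of $W$. For $0\ne w\in W$ and $\eta\in W^*$, define a rational function on $S$ by
\[\kappa^w_\eta(g)=\frac{\langle g\eta,w\rangle}{\langle g\xi,w\rangle},\]
where $g$ is lifted arbitrarily to the simply connected cover. It depends only on $[w]$, and
\begin{equation}\label{equiv}
\kappa_\eta^{hw}(hg)=\kappa^w_\eta(g)\qquad(h\in S).
\end{equation}
We usually omit $w$ from the notation.

Cover $S$ by a fixed finite set of left translates of the big cell $U^-TU^+$, and call them \emph{charts}. A chart is factorial, and an intersection of charts is affine. So inside one chart, such an intersection is defined by the nonvanishing of a fixed polynomial.

\begin{prop}\label{box}
Each chart has fixed coordinates and a box with $\Delta=O(n)$ with the following property. For $\eta\in\mathcal J$, the function $\langle g\eta,w\rangle$ is a box polynomial $F_\eta$ times a nowhere vanishing factor that does not depend on $\eta$. The coefficients of $F_\eta$ are computed from $w$ in length $O(n^2)$.
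\end{prop}

\begin{proof}
It suffices to treat the big cell. Write $\lambda=\sum\lambda_i\varpi_i$, numbering the simple roots so that $\lambda_1\ge\lambda_2\ge\cdots$. For a positive root $\alpha$, let $i(\alpha)$ be the least index in its support. Write $g=ub$ with $b\in TU^+$ and
\[u=\prod_{\alpha>0}\exp(x_\alpha e_{-\alpha}),\]
where $i(\alpha)$ is nondecreasing from left to right. Only finitely many orderings occur.

Identify $\xi$ with $\bigotimes_i\xi_i^{\otimes\lambda_i}$, where $\xi_i$ is a highest weight vector of the $i$th fundamental module. The factors of $u$ with $i(\alpha)>i$ act first, and they fix $\xi_i$. Therefore
\[\deg_{x_\alpha}(u\xi)=O\Big(\sum_{i\ge i(\alpha)}\lambda_i\Big)=O(\lambda_{i(\alpha)})=O(\langle\lambda,\alpha^\vee\rangle).\]
If $\eta=y\xi$ with $y\in U_{\le D+1}(\fs)$, then $g\eta=\lambda(b)\,(\operatorname{Ad}_gy)\,u\xi$. The coordinates of $\operatorname{Ad}_gy$ are Laurent polynomials of bounded degree. Remove the factor $\lambda(b)$ and clear denominators by a fixed monomial in the torus coordinates. The result has degree $O(1+\langle\lambda,\alpha^\vee\rangle)$ in $x_\alpha$, and bounded degree in the coordinates of $b$.

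By Weyl's dimension formula, $\prod_{\alpha>0}(1+\langle\lambda,\alpha^\vee\rangle)=O(n)$. Each of the $O(n)$ coefficients is a linear form in $w$.
\end{proof}

%------------------------------------------------------------

\section{Covariants of Irreducible Representations}

\begin{prop}\label{cov}
There is a fixed $S$-module $E$ with $E^S=0$ such that the following hold for every nontrivial irreducible $\fs$-module $W$, of dimension $n$.
\begin{enumerate}
\item[(a)] Some equivariant map $\Phi\colon\PP(W)\to\PP(E)$ has a program of length $O(n^\beta\log^2n)$.
\item[(b)] There is a constructible family of equivariant maps $\Phi_\theta\colon\PP(W)\to\PP(E)\cup\{*\}$, indexed by an affine space, each with a program of length $O(n^2\log n)$. For every $[w]$, we have $\Phi_\theta([w])\ne*$ for generic $\theta$.
\end{enumerate}
\end{prop}

Here $*$ is a fixed point that signals failure. The proof occupies this section.

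\subsection{Reduction to Finite Stabilizers}

The Lie algebra $\mathfrak a\subseteq\fs$ of the stabilizer of $[w]$ is computed in length $O(n^2)$, by solving $n$ linear equations in boundedly many unknowns. If $\mathfrak a$ is not an ideal, its Pl\"ucker vector has nonzero image in $\bigwedge\fs/(\bigwedge\fs)^S$. We include this module in $E$ and output that image.

If $\mathfrak a$ is an ideal, then it is semisimple, so it kills $w$ and hence $W$. The product of the remaining simple factors of $S$ then has a finite stabilizer at $[w]$. We give $E$ one summand for each such product. We may therefore assume that the stabilizer $\Gamma\subset S$ of $[w]$ is finite.

\begin{lem}\label{jordan}
There is a fixed $S$-module $E$ with $E^S=0$ and $E^\Gamma\ne0$ for every finite subgroup $\Gamma\subset S$.
\end{lem}

\begin{proof}
By Jordan's theorem, $\Gamma\subset GL(\fs)$ has an abelian subgroup $A$ whose index is at most a constant $c$. Choose a rank one projection $a\in\operatorname{End}\fs$ that commutes with $A$. It is not fixed by $S$, because $\fs$ has no one-dimensional ideal. The product
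\[\prod_{\gamma\in\Gamma/A}(1+\gamma\cdot a)\in\operatorname{Sym}^{\le c}(\operatorname{End}\fs)\]
is fixed by $\Gamma$. If the connected group $S$ fixed it, then $S$ would fix each factor, by unique factorization. So we may take for $E$ the quotient of $\operatorname{Sym}^{\le c}(\operatorname{End}\fs)$ by its invariants.
\end{proof}

\begin{lem}\label{field}
The functions $\kappa_\eta$ with $\eta\in\mathcal J$ generate the field $k(\Gamma\backslash S)$.
\end{lem}

\begin{proof}
Let $K_i=k(\kappa_\eta:\eta\in\mathcal J_i)$. The left invariant derivation attached to $x\in\fs$ satisfies
\[\partial_x\kappa_\eta=\kappa_{x\eta}-\kappa_\eta\kappa_{x\xi},\]
so it maps $K_i$ into $K_{i+1}$. For some $i\le D$, the field $K_{i+1}$ is algebraic over $K_i$. Differentiating minimal polynomials shows that $K_{i+1}$ is stable under every $\partial_x$. By the formula and the irreducibility of $W^*$, it contains $\kappa_\eta$ for all $\eta\in W^*$. These functions are the affine coordinates of $g^{-1}[w]$, so they generate the function field of the orbit, which is $k(\Gamma\backslash S)$.
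\end{proof}

\subsection{A Generic Cut}

We prove (b). For $\theta=(\eta_0,\dots,\eta_D,e)\in\mathcal J^{D+1}\times E$, let $Z$ be the set of simple common zeros of $\kappa_{\eta_1},\dots,\kappa_{\eta_D}$ at which $\langle g\xi,w\rangle\langle g\eta_0,w\rangle\ne0$. Let $\Phi_\theta([w])$ be the line spanned by
\begin{equation}\label{trace}
\sum_{g\in Z}\frac{ge}{\kappa_{\eta_0}(g)},
\end{equation}
or $*$ if this vector is zero. The map is equivariant by \eqref{equiv}. Propositions~\ref{moments} and~\ref{box}, with inclusion and exclusion over the charts, compute it in length $O(n^2\log n)$.

By Lemma~\ref{field}, the $\kappa_\eta$ map $\Gamma\backslash S$ birationally onto a $D$-dimensional subvariety of the affine space $\{p\in\mathcal J^*:p(\xi)=1\}$. For generic $\eta_1,\dots,\eta_D$, their zero set meets this subvariety transversally in a nonempty finite set of points $p_i$, all in the locus where the map is an isomorphism. For generic $\eta_0$, the set $Z$ is then the union of the corresponding cosets $\Gamma g_i$, and \eqref{trace} equals
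\[\sum_i\frac1{p_i(\eta_0)}\sum_{\gamma\in\Gamma}\gamma g_ie.\]
The inner sums are nonzero for generic $e$, by Lemma~\ref{jordan}. The functions $1/p_i(\eta_0)$ of $\eta_0$ have distinct poles, so they are linearly independent. Thus \eqref{trace} is nonzero for generic $\theta$. \qed

\subsection{A Cut for Every Vector}

To prove (a), we replace the generic choices by searches whose outcomes depend only on the orbit of $[w]$.

\emph{Step 1: a nonempty finite set.} By Lemma~\ref{field}, some $D$ elements of a basis of $\mathcal J$ give functions $\kappa_\eta$ with nonzero Jacobian. Let $\varphi=(\varphi_1,\dots,\varphi_D)$ be the first such tuple. Let $X\subseteq S$ be the open set where $\langle g\xi,w\rangle\ne0$ and $\varphi$ is \'etale.

We choose $c_1,\dots,c_D$ in turn, keeping $X\cap\{\varphi_1=c_1,\dots,\varphi_j=c_j\}$ nonempty. By Proposition~\ref{empty}, a value $c_j$ fails exactly when \eqref{cert} is solvable in every chart, and only $O(n)$ values fail. The direct sum of these linear systems is a pencil in $c_j$ of size $O(n)$. So Lemma~\ref{pencil} finds a suitable value. By \eqref{equiv}, the tuple selected and the sets of failing values do not change when $w$ is replaced by $hw$. Hence
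\[Z=Z(w)=X\cap\varphi^{-1}(c)\]
is finite and nonempty, and $Z(hw)=hZ(w)$.

\emph{Step 2: computing with functions on $Z$.} Assign each point of $Z$ to the first chart that contains it. By Proposition~\ref{moments} and inclusion and exclusion, we can compute the sums over each piece of all monomials in any constant multiple of the box. The same proposition gives $K=O(n)$ functions $b_1,\dots,b_K$ that span $k^Z$, each a monomial on one piece and zero on the others. We represent functions through the surjection $\mathsf B\colon k^K\to k^Z$.

If $f$ is given as a polynomial of degree at most two in the $b_i$, the monomial sums yield
\[H_f=\Big(\sum_Zfb_ib_j\Big)_{i,j}=\mathsf B^T\diag(f)\,\mathsf B\]
in length $O(n^2)$. Indeed, on each piece an entry depends only on the sum of the two exponents. Put $H=H_1$. Then $\ker H=\ker\mathsf B$, and $HH^-H=H$ gives $\mathsf BH^-\mathsf B^T=1$. So $H^-H_f$ represents multiplication by $f$. Also $\{f\}=fu^2$ for any solution $u$ of $f^2u=f$.

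Thus a pointwise operation costs $O(n^\beta)$, and so does multiplying $O(n)$ functions by one function $f$. By the doubling method of \citet{KG}, length $O(n^\beta\log n)$ suffices to list $f^iu$ for all $i<K$. It also suffices to compute $\sum_{i<K}f^i\mathcal A$ for a subspace $\mathcal A$.

A subalgebra $\mathcal A\subseteq k^Z$ consists of the functions that are constant on the classes of a partition of $Z$. If the columns of $\mathsf BU$ span $\mathcal A$, then
\[\mathsf BU(U^THU)^-U^T\mathsf B^T\]
is the operator that averages over the classes. Its diagonal is the reciprocal of the class size, and it is given as a quadratic form in the $b_i$. Applying an interpolation polynomial of degree at most $K$, we obtain the indicator function of the union of the classes of size at most any prescribed number.

\emph{Step 3: all matrix coefficients.} We compute $\kappa_\eta|_Z$ for all $\eta$ in a basis of $W^*$. It is enough to compute the $n$ coordinates of $g^{-1}w$ as functions of $g\in Z$, up to a common nonzero factor. On each piece, the chart writes $g$ as a product of a fixed element, values of cocharacters, and elements of root subgroups. We apply the inverse factors one at a time.

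A fixed element costs one matrix product. Up to a scalar, a cocharacter with parameter $\tau\in k^Z$ multiplies the weight coordinates by powers $\tau^{a_i}$ with $0\le a_i=O(n)$. This costs $O(1)$ matrix products for each binary digit of the exponents. Finally, since $S$ is adjoint, each root $\alpha$ has a cocharacter $\chi$ with
\[\exp(\tau e_\alpha)=\chi(\tau)\exp(e_\alpha)\chi(\tau)^{-1}\qquad(\tau\ne0).\]
Where $\tau=0$ we select the identity. The step costs $O(n^\beta\log n)$.

\emph{Step 4: isolating a coset.} Put $L=\lceil\log_2K\rceil$ and $\mathcal A_0=k$. For $i=1,\dots,L$, let $a_i$ be the first function from Step~3 that is nonconstant on some class of $\mathcal A_{i-1}$ of size at most $2^{L-i+1}$. If there is none, let $a_i=1$. Put $\mathcal A_i=\mathcal A_{i-1}[a_i]$. To find $a_i$, multiply all $n$ functions by the indicator from Step~2 and test membership in $\mathcal A_{i-1}$.

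When a class splits, one of its parts has at most half its size. By induction, $\mathcal A_i$ has either a class of size at most $2^{L-i}$ or a class on which every $\kappa_\eta$ is constant. So $\mathcal A_L$ has a class of the second kind. On this class $g^{-1}[w]$ is constant. Since $Z$ and the $\kappa_\eta$ are invariant under $\Gamma$, the class is a coset $\Gamma g_0$.

\emph{Step 5: a nonzero sum.} Let $\psi_L(g)$ be the matrix of $g$ on $E$. By Lemma~\ref{jordan}, the sum of $\psi_L$ over $\Gamma g_0$ is nonzero. So $\sum_Zf\psi_L\ne0$ for some $f\in\mathcal A_L$. For $i=L,\dots,1$, choose the least $\mu<K$ such that
\[\sum_Zf\,a_i^\mu\,\psi_i\ne0\quad\text{for some }f\in\mathcal A_{i-1},\]
and put $\psi_{i-1}=a_i^\mu\psi_i$. Such a $\mu$ exists because $\mathcal A_i=\sum_{\mu<K}a_i^\mu\mathcal A_{i-1}$. Let $\Phi([w])$ be the line spanned by the first nonzero column of $\sum_Z\psi_0$.

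By \eqref{equiv}, replacing $w$ by $hw$ changes none of the indices or exponents chosen in Steps~4 and~5. It multiplies the final matrix on the left by $h$. So $\Phi$ is equivariant. These two steps take $O(\log n)$ rounds of length $O(n^\beta\log n)$, which proves (a). \qed

%------------------------------------------------------------

\section{Separating Orbits}

\subsection{Solvable Groups}

The base of the induction combines the classical normal form for unipotent orbits \citep{Puk} with invariant Laurent monomials, as used by \citet{BDMWW}.

\begin{prop}\label{solv}
If $G$ is connected and solvable, its orbits are separated by $O(n)$ invariant functions computed in length $O(n^2+n(\log N)^{1+\epsilon})$.
\end{prop}

\begin{proof}
Write $G=T\ltimes U$. Choose a basis of $T$-eigenvectors such that the subspaces $V_i=\{v:v_1=\dots=v_i=0\}$ are $G$-stable. Call $i$ a \emph{jump} of $v$ if $xv\in V_{i-1}\setminus V_i$ for some $x\in\fu$. There are at most $\dim U$ jumps, and they depend only on $Gv$.

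Treat the jumps in increasing order. At the jump $i$, find $x\in\fu$ with $xv\in V_{i-1}$ and $(xv)_i=1$, and replace $v$ by $\exp(-v_ix)v$. This clears $v_i$ and preserves the earlier coordinates. In length $O(n^2+n\log N)$ we reach a point $c(v)\in Uv$ whose jump coordinates vanish.

This point is unique. Indeed, if $v$ and $\exp(x)v$ first differ in coordinate $i$, then $xv\in V_{i-1}\setminus V_i$, so $i$ is a jump. Uniqueness makes $c$ equivariant under $T$. It remains to separate the orbits of $T=\mathbb G_m^l$, whose weights $a_1,\dots,a_n\in\mathbb Z^l$ have size $O(N)$.

Maintain an $l\times l$ integer matrix $B$ in Hermite normal form, stored in binary. Maintain also Laurent monomials $y_1,\dots,y_l$ whose weights are the rows of $B$. Initially $B=0$ and all $y_j=1$. For each $i$ with $v_i\ne0$, append the row $a_i$ and find a matrix in $GL_{l+1}(\mathbb Z)$ that restores the normal form. Apply the corresponding monomial substitution to $(y_1,\dots,y_l,v_i)$. The last entry now has weight zero; output it and discard it. At the end, also output the support of $v$ and those $y_j$ that have weight zero.

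On vectors of a given support these substitutions are injective. The remaining $y_j$ have linearly independent weights, so $T$ acts transitively on their possible values. Hence the outputs are invariant and separate the orbits.

In fixed dimension, a lattice generated by vectors of size $O(N)$ has a basis of size $O(N)$. So the entries of $B$ always have $O(\log N)$ bits. An update takes $O(1)$ arithmetic operations and extended greatest common divisors on such integers. These have Boolean circuits of size $O((\log N)^{1+\epsilon})$ \citep{Sch,PF}. Each monomial substitution costs $O(\log N)$.
\end{proof}

\subsection{The Recursive Algorithm}

Let $G$ be connected and not solvable, with radical $R$ and unipotent radical $U$. Let $\fs$ be the derived algebra of $\fg/\fu$, and let $\fg_1\subseteq\fg$ be its preimage. Let $S$ be the image of $G$ in $\operatorname{Aut}\fs$, and take $E$ from Proposition~\ref{cov}.

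Choose a composition series $V=V_0\supset\dots\supset V_q=0$. Each $W_i=V_{i-1}/V_i$ is an irreducible $\fs$-module, and $G$ acts on $\PP(W_i)$ through $S$. Put
\[\fh_i(v)=\{x\in\fg_1:xv\in V_i\}.\]

\begin{lem}\label{extract}
If $\fh_q(v)$ maps onto $\fs$, then $Gv=Rv$. Otherwise, let $i$ be least such that $\fh_i(v)$ does not map onto $\fs$. Then $W_i$ is a nontrivial $\fs$-module, and there is a unique $w(v)\in W_i$ with
\[xv+V_i=x\,w(v)\qquad\text{for all }x\in\fh_{i-1}(v).\]
The vector $w(v)$ is nonzero. The case and the index $i$ are invariant, $w$ is equivariant, and all are computed in length $O(n^2)$.
\end{lem}

\begin{proof}
In the first case the stabilizer of $v$ maps onto $G/R$. In the second, put $\fh=\fh_{i-1}(v)$. The map $c\colon\fh\to W_i$ given by $c(x)=xv+V_i$ is a cocycle with kernel $\fh_i(v)$. Since $\fu$ kills $W_i$, the space $c(\fh\cap\fu)$ is an $\fs$-submodule. If it were all of $W_i$, then $\ker c$ would map onto $\fs$. So it is zero, and $c$ descends to a nonzero cocycle on $\fs$.

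By Whitehead's lemma, $c(x)=xw$ for some $w\ne0$. Hence $W_i$ is nontrivial and $w$ is unique. Uniqueness gives equivariance.

Compute $xv$ for a basis of $\fg_1$, in coordinates adapted to the series. The spaces $\fh_i(v)$ follow by imposing one linear equation at a time, each at cost $O(1)$. Then lift a basis of $\fs$ to $\fh$. A constant matrix recovers $w$ from the values of $c$ on these lifts.
\end{proof}

\begin{lem}\label{list}
There are finitely many proper closed subgroups $M_j\subset S$ such that the stabilizer of every point of $\PP(E)$ is conjugate to a subgroup of some $M_j$.
\end{lem}

\begin{proof}
All the stabilizers are proper, since $S$ has no nontrivial characters and $E^S=0$. By \citet{Kempf}, a proper parabolic subgroup contains the stabilizer of any unstable line in $E$. The same holds for the stabilizer of a point with nonclosed orbit in an affine $S$-variety.

The semistable points are covered by finitely many $S$-stable affine open sets. In each of these, the stabilizers of points with closed orbit form finitely many conjugacy classes \citep{Luna}. Take representatives of these classes and of the proper parabolic subgroups.
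\end{proof}

Let $G_j$ be the preimage of $M_j$ in $G$, so that $\dim G_j<\dim G$. For $y\in\PP(E)$, let $j(y)$ be the least $j$ such that the stabilizer $S_y$ is conjugate into $M_j$. By the facts recalled in Section~2.1, we can fix the following constructible data:
\begin{itemize}
\item a set $Y_0\subseteq\PP(E)$ that meets every orbit in a nonempty finite set, with $S_y\subseteq M_{j(y)}$ for all $y\in Y_0$;
\item a family of finite sets $\Omega_y\subset G$ with $\Omega_y\,y=Y_0\cap Sy$.
\end{itemize}

The algorithm below defines a map $F_G$ with $O(n)$ coordinates, for an arbitrary group $G$. It attaches to $v$ certain finite multisets $\mathcal M(v)$ of vectors. To \emph{encode} $\mathcal M(v)$ is to output
\[\sum_{a\in\mathcal M(v)}\{\theta(a)\}\]
for $2n+1$ affine linear forms $\theta$. Distinct multisets give distinct rational functions of $\theta$. So by Lemma~\ref{generic}, applied to pairs of points of $V$, the forms can be chosen so that the code determines $\mathcal M(v)$.

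\begin{alg}\label{algo}
The input is $v\in V$. The output includes a label for the step at which the algorithm stops.
\begin{enumerate}
\item If $G$ is disconnected, encode the multiset of the $F_{G^\circ}(gv)$ for $g\in G/G^\circ$, and stop.
\item If $G$ is solvable, apply Proposition~\ref{solv} and stop.
\item If $\fh_q(v)$ maps onto $\fs$, output $F_R(v)$ and stop.
\item Compute $w(v)$, then $y=\Phi([w(v)])$ and $j=j(y)$.
\item For each $y_0\in Y_0\cap Sy$, form $F_{G_j}(gv)$, where $g\in G$ satisfies $gy=y_0$. Output $j$ and encode the multiset of these vectors.
\end{enumerate}
\end{alg}

\begin{prop}\label{correct}
The map $F_G$ is invariant and separates the orbits of $G$.
\end{prop}

\begin{proof}
We induct on $\dim G$, treating connected groups first in each dimension. Steps~(2) and~(3) are correct by Proposition~\ref{solv} and Lemma~\ref{extract}.

In step~(5), two choices of $g$ differ on the left by an element that fixes $y_0$. That element lies in $G_j$, so $F_{G_j}(gv)$ is well defined. Replacing $v$ by $hv$ replaces $y$ by $hy$ and $g$ by $gh^{-1}$. Hence the multiset is invariant.

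If $v$ and $v'$ have the same output, their multisets agree and are nonempty. So $F_{G_j}(gv)=F_{G_j}(g'v')$ for some $g,g'\in G$, and by induction $g'v'\in G_jgv$. The argument for step~(1) is the same.
\end{proof}

\subsection{Complexity Bounds}

\begin{proof}[Proof of Theorem~\ref{main}]
Step~(4) runs the program of Proposition~\ref{cov}(a) for every nontrivial composition factor and selects the relevant output. The dimensions of the factors sum to at most $n$, so this costs $O(n^\beta\log^2n)$.

In step~(5), a sum over $y_0$ is a sum over $g\in\Omega_y$ with the fixed constructible weights $1/\#\{g'\in\Omega_y:g'y=gy\}$. By Lemmas~\ref{sums} and~\ref{action}, the step costs $O(n^2+n\log N)$ plus a constant times the lengths for the groups $G_j$. Step~(1) is similar.

The subgroups in the recursion form a fixed finite tree, and restriction to a subgroup does not increase $N$. So $F_G$ has length $O(n^{\omega+\epsilon}+n(\log N)^{1+\epsilon})$.

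Finally, the pairs of distinct points of $F_G(V)$ form a set of dimension at most $2d$. By Lemma~\ref{generic}, some $2d+1$ linear forms separate all these pairs. Applying them costs $O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
In step~(4), try $t$ of the maps $\Phi_\theta$ from Proposition~\ref{cov}(b), and use the first value other than $*$. If there is none, output only a failure label. This costs $O(tn^2\log n)$, and the output remains invariant on all of $V$. By Lemma~\ref{generic}, for generic parameters the failing vectors form a set of dimension at most $n-t$.

Make the recursive calls with $t+m$ in place of $t$. If the program for a subgroup identifies all points outside a set $B$, then the argument of Proposition~\ref{correct} applies outside $GB$. We have $\dim GB\le m+\dim B\le n-t$. So the resulting map $F$ has the stated length and identifies all points outside a set of codimension at least $t$.

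If $t>d$, reduce to $2d+1$ outputs as before. Otherwise apply Lemma~\ref{generic} to the pairs $(v,z)$ with $z\in F(V)\setminus\{F(v)\}$. These form a set of dimension at most $n+d$. With $d+t$ generic linear forms, the pairs left unseparated have dimension at most $n-t$.
\end{proof}

\subsection{Arbitrary Characteristic}

Here we apply Kadish's method after projecting to $r+1$ dimensions. We use three of his results \citep[Propositions~2.1, 3.1 and~3.2]{Kadish}. The triangular reduced row echelon form of a $\nu\times\mu$ matrix, which determines the kernel and is determined by it, has a program of length $O(\nu\mu^2+\mu^3)$. A variety of degree $e$ is cut out by polynomials of degree at most $e$. Orbit closures have degree at most some $e=O(N^r)$.

\begin{proof}[Proof of Theorem~\ref{anychar}]
For a linear map $\pi\colon V\to k^{r+1}$, let $I_\pi(v)$ be the space of polynomials of degree at most $e$ that vanish on $\pi(Gv)$. Suppose $Gv\ne Gv'$. After exchanging the points, we may assume $v\notin\overline{Gv'}$. The closed cone over $\overline{Gv'}-v$ has dimension at most $r+1$, so the kernel of a generic $\pi$ meets it only at $0$. Then $\pi$ is finite on the cone. Hence $\pi(\overline{Gv'})$ is closed, has degree at most $e$, and omits $\pi(v)$. Thus $I_\pi(v)\ne I_\pi(v')$. By Lemma~\ref{generic}, some $2n+1$ maps $\pi$ suffice for all pairs.

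Choose $\nu=O(N^{m(r+1)})$ points $g_i\in G$ such that no nonzero function on $G$ of degree at most $eN$ vanishes at all of them. There are $\mu=O(N^{r(r+1)})$ monomials of degree at most $e$ on $k^{r+1}$. The space $I_\pi(v)$ is the kernel of the matrix of their values at the points $\pi(g_iv)$. Its echelon form is invariant and costs $O(n\nu+\nu\mu^2+\mu^3)$.

In all we obtain $O(n\mu^2)$ functions, which we reduce to $2d+1$ in length $O(n^2\mu^2)$. Since $r\le m$, the bound follows.
\end{proof}

\subsection{Lower Bounds}

\begin{prop}\label{lower}
Consider programs that compute invariant functions and identify all points of a dense open set.
\begin{enumerate}
\item For every $G\ne1$, some representations of dimension $n$ and bounded degree require length $\Omega(n^2)$.
\item If $G$ has a character of infinite order, some representations of dimension $2$ and degree at most $N$ require length $\Omega(\log N)$.
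\item In characteristic $p>0$, some representations of $\mathbb G_a$ of dimension $n=2a$ and degree at most $N=p^e$ require length at least $a(a-1)(e+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) count parameters. Programs of length at most $L$ have finitely many shapes, each with at most $L$ constants. In an algebraic family of representations, correctness of a program is a constructible condition on the constants and the representation. A correct program determines the generic orbits. So suppose that the generic orbits determine, constructibly, a point of a variety $P$, and that every point of $P$ arises. If length $L$ suffices for the whole family, then finitely many constructible images of subsets of $k^L$ cover $P$. Hence $L\ge\dim P$.

For (1), fill about half of $k^n$ with copies of a fixed nontrivial representation, and let $G$ act trivially on a complement. Consider all conjugates of this representation under $GL_n$. The generic orbits determine the space of invariant linear forms. This space has dimension and codimension $\Omega(n)$, and it ranges over a Grassmannian of dimension $\Omega(n^2)$.

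For (3), let $\tau\in\mathbb G_a$ act on $k^a\oplus k^a$ by
\[(x,y)\mapsto(x,\,y+A(\tau)x),\qquad A(\tau)=\sum_{i=0}^eA_i\tau^{p^i},\]
where the first row of $A(\tau)$ is $(\tau,0,\dots,0)$. On a generic orbit, the change in $y_1$ determines $\tau$. So the generic orbits determine the other $a(a-1)(e+1)$ coefficients.

For (2), take $\chi\oplus\chi^b$, where $\chi$ has infinite order and $b$ is proportional to $N$. On a dense open set, the outputs of a program of length $L$ are rational functions of degree at most $2^L$. One of them is nonconstant, yet constant on the irreducible curve $y=cx^b$ for generic $c$. Hence $2^L\ge b$.
\end{proof}

With $e=n$, part (3) gives length $\Omega(n^3)$. So Theorems~\ref{main} and~\ref{codim} do not extend to positive characteristic.

%------------------------------------------------------------

\section{Conclusion}

In characteristic zero, the group affects our bound on the cost of separating orbits only through a constant factor. The degree of the representation enters only through the bit length of torus weights. Away from a set of any fixed codimension, the optimal exponent of $n$ is exactly $2$.

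For all orbits we have placed that exponent between $2$ and $\omega$, but we have not determined it. The quadratic lower bound uses the freedom to present the representation in any basis, so particular bases may allow shorter programs. Our bounds concern the length of the programs, and we make no claim about the time needed to find their constants. In positive characteristic, we do not know whether a length polynomial in $n$ and $\log N$ is always possible.

%------------------------------------------------------------

\begin{thebibliography}{99}

\bibitem[Amanov et~al.(2026)]{ABZ} A.~Amanov, M.~van den Berg, J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem[Brown and McCoy(1950)]{BM} B.~Brown, N.~H. McCoy. The maximal regular ideal of a ring. \emph{Proc. Amer. Math. Soc.} 1, 1950.

\bibitem[B\"urgisser et~al.(1997)]{BCS} P.~B\"urgisser, M.~Clausen, M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

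\bibitem[B\"urgisser et~al.(2021)]{BDMWW} P.~B\"urgisser, M.~L. Do\u{g}an, V.~Makam, M.~Walter, A.~Wigderson. Polynomial time algorithms in invariant theory for torus actions. arXiv:2102.07727, 2021.

\bibitem[Canny(1990)]{Canny} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem[Cattani et~al.(1994)]{CDS} E.~Cattani, A.~Dickenstein, B.~Sturmfels. Computing multidimensional residues. arXiv:alg-geom/9404011, 1994.

\bibitem[Dufresne(2008)]{Duf} E.~Dufresne. \emph{Separating Invariants}. Ph.D. thesis, Queen's University, 2008.

\bibitem[Ein and Lazarsfeld(1999)]{EL} L.~Ein, R.~Lazarsfeld. A geometric effective Nullstellensatz. \emph{Invent. Math.} 137, 1999.

\bibitem[Heintz and Schnorr(1980)]{HS} J.~Heintz, C.-P. Schnorr. Testing polynomials which are easy to compute. \emph{Proc. 12th STOC}, 1980.

\bibitem[Hubert and Kogan(2007)]{HK} E.~Hubert, I.~A. Kogan. Rational invariants of a group action. Construction and rewriting. \emph{J. Symbolic Comput.} 42, 2007.

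\bibitem[Kadish(2010)]{Kadish} H.~Kadish. Polynomial bounds for invariant functions separating orbits. arXiv:1005.3082, 2010.

\bibitem[Keller-Gehrig(1985)]{KG} W.~Keller-Gehrig. Fast algorithms for the characteristic polynomial. \emph{Theoret. Comput. Sci.} 36, 1985.

\bibitem[Kempf(1978)]{Kempf} G.~Kempf. Instability in invariant theory. \emph{Ann. of Math.} 108, 1978.

\bibitem[Kogan et~al.(2019)]{KRV} I.~A. Kogan, M.~Ruddy, C.~Vinzant. Differential signatures of algebraic curves. arXiv:1812.11388, 2019.

\bibitem[Luna(1973)]{Luna} D.~Luna. Slices \'etales. \emph{Bull. Soc. Math. France, M\'emoire} 33, 1973.

\bibitem[Mulmuley(2017)]{Mul} K.~Mulmuley. Geometric complexity theory V: Efficient algorithms for Noether normalization. \emph{J. Amer. Math. Soc.} 30, 2017.

\bibitem[Olver(1999)]{Olver} P.~J. Olver. \emph{Classical Invariant Theory}. Cambridge University Press, 1999.

\bibitem[OpenAI(2026)]{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

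\bibitem[Pippenger and Fischer(1979)]{PF} N.~Pippenger, M.~J. Fischer. Relations among complexity measures. \emph{J. ACM} 26, 1979.

\bibitem[Puk\'anszky(1967)]{Puk} L.~Puk\'anszky. \emph{Le\c{c}ons sur les repr\'esentations des groupes}. Dunod, 1967.

\bibitem[Rosenlicht(1956)]{Ros} M.~Rosenlicht. Some basic theorems on algebraic groups. \emph{Amer. J. Math.} 78, 1956.

\bibitem[Sch\"onhage(1971)]{Sch} A.~Sch\"onhage. Schnelle Berechnung von Kettenbruchentwicklungen. \emph{Acta Inform.} 1, 1971.

\end{thebibliography}

\end{document}
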